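\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[hang]{\large\scshape}{\thesection.}{1em}{}
\newtheorem{lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\def\bt{\bm{\theta}}
\def\bT{\bm{\Theta}}
\def\bn{\bm{\nu}}
\def\E{\mathbb{E}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}

\begin{document}

\begin{center}
{\LARGE\textsc{Wavelet Moment Estimation under Vibration Noise\\[2mm] without Identifiability Assumptions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsc{Abstract:} The stochastic errors of measurement devices are commonly modelled as sums of latent processes, with sinusoids added to represent vibration. The Generalized Method of Wavelet Moments fits these models at low computational cost. Its asymptotic normality has so far been stated under identifiability and rank assumptions which had not been verified for composite models with vibration. We show that these assumptions can fail however many dyadic scales are used, and we prove asymptotic normality without them, for any number of autoregressive and sinusoidal components and on the whole parameter space. For a model with $p$ parameters, $p+1$ dyadic scales suffice at almost every parameter value, and this number is optimal whenever there are at least two sinusoids. With a number of dyadic scales polynomial in $p$, we obtain explicit conditions on the parameter, which are necessary and sufficient for models with white noise and one sinusoid. After adding at most $4p+5$ short Haar filters, the result holds at every parameter value. We also correct the asymptotic covariance, in which the variance of each amplitude lacked a term.

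\noindent\textsc{Keywords:} Wavelet Variance, Generalized Method of Wavelet Moments, Identifiability, Mixed Spectrum, Exponential Polynomials

\section{Introduction}

Before an inertial sensor is used for navigation, its stochastic error has to be modelled. The usual models are sums of independent latent processes, and the recorded signals are long enough to make likelihood methods expensive. The Generalized Method of Wavelet Moments (GMWM) of \citet{G13} instead matches the empirical Wavelet Variance (WV) to the one implied by the model. \citet{V23} added sinusoids with random phases to these models in order to describe vibration. Their main result, Theorem~2 of the arXiv version, states that the GMWM remains asymptotically normal. It assumes that the parameter space is compact and convex, that the WV at the dyadic scales is an injective function of the parameter, and that its Jacobian has full rank.

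The last two conditions are the difficult ones. \citet{Gr98} showed that different spectra can have the same Allan variance, which is twice the Haar WV, so identifiability through the spectrum is not enough. For models without vibration, partial results are given by \citet{GM16} and \citet{G22}. With vibration, \citet{V23} prove injectivity for a single sinusoid observed alone. They also prove it for a model with one process of each kind, provided that the WV is known on a dense set of scales, and they point out that this does not cover the finitely many scales which the estimator uses.

A separate issue concerns the limiting covariance, which in \citet{V23} is computed from the noise without its sinusoids. For sample autocovariances it is known that the product of a sinusoid and the noise contributes at order $T^{-1/2}$, where $T$ is the sample size \citep{LKY94,D01,EK21}. The same is true of the WV.

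This work settles both points for the whole class of models. Section~\ref{sec:model} describes the models and their WV. Section~\ref{sec:est} derives the limit law of the empirical WV, studies identifiability and gives the main result, Theorem~\ref{thm:main}. Section~\ref{sec:case} applies it to models considered by \citet{V23}, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Composite Models with Vibration Noise}\label{sec:model}

We observe $X_1,\dots,X_T$, where
\begin{equation}\label{eq:model}
X_t=Z_t+\sum_{l=1}^L\alpha_l\sin(\beta_lt+U_l),\qquad Z_t=W_t+Q_t+D_t+R_t+\sum_{k=1}^KY^{(k)}_t .
\end{equation}
All components are independent and the phases $U_l$ are uniform on $(0,2\pi)$. The first four terms of $Z_t$ are a white noise (WN), a quantization noise (QN), a drift (DR) and a random walk (RW), with parameters $\sigma^2$, $Q^2$, $\omega^2$ and $\gamma^2$. The process $(Y_t^{(k)})$ is a stationary first-order autoregression (AR1) with coefficient $\phi_k$ and innovation variance $\varsigma_k^2$.

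A \emph{model} is a choice of $K\ge0$, of $L\ge1$ and of $q\in\{0,\dots,4\}$ processes among WN, QN, DR and RW. The parameters of the omitted processes are set to zero, which leaves $p=q+2K+2L$ free parameters. The parameter space $\bT\subset\mathbb R^p$ is the open set on which the $q$ parameters, the $\varsigma_k^2$ and the $\alpha_l$ are positive and
\[
-1<\phi_1<\dots<\phi_K<1,\qquad \phi_k\ne0,\qquad 0<\beta_1<\dots<\beta_L<\pi .
\]
The frequency $\pi$ has to be excluded. The sinusoid then equals $(-1)^t\alpha\sin U$, and $\alpha$ cannot be estimated consistently.

For an integer $n\geq1$, the Haar coefficients of length $2n$ and the empirical WV are
\[
\psi_{n,t}=\frac1{2n}\sum_{h=0}^{n-1}(X_{t-h}-X_{t-n-h}),\qquad \hat\nu_n=\frac1{T-2n+1}\sum_{t=2n}^T\psi_{n,t}^2 .
\]
Let $\nu_n(\bt)=\E[\psi_{n,t}^2]$ and $y_n(\bt)=4n^2\nu_n(\bt)$. We also write
\[
b_k=\frac{2\varsigma_k^2}{1+\phi_k},\qquad x_l=\cos\beta_l,\qquad a_l=\alpha_l^2(1-x_l),\qquad w_l=\frac{\alpha_l^2}{1-x_l}.
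\]
The formulas collected in Appendix~C of \citet{V23} then become
\begin{equation}\label{eq:y}
y_n(\bt)=2\sigma^2n+6Q^2+\omega^2n^4+\gamma^2\,\frac{2n^3+n}3+\sum_{k=1}^Kb_kr_n(\phi_k)+\sum_{l=1}^La_ls_n(x_l),
\end{equation}
where
\[
r_n(\phi)=\frac{(1-\phi^2)n-\phi(3-4\phi^n+\phi^{2n})}{(1-\phi)^3},\qquad s_n(\cos\beta)=\Big(\frac{1-\cos n\beta}{1-\cos\beta}\Big)^2 .
\]
Both $r_n$ and $s_n$ are polynomials of degree $2n-2$, with $r_1=s_1=1$, $r_n(1)=(2n^3+n)/3$ and $s_n(1)=n^4$. The $l$th sinusoid contributes $w_l(1-\cos n\beta_l)^2$ to $y_n$.

\section{Estimation Framework}\label{sec:est}

Fix a set $\cN$ of $J$ positive integers with $1\in\cN$, and let $\hat\bn$, $\bn(\bt)$ and $\bm y(\bt)$ be the corresponding vectors indexed by $\cN$. The usual choice is the dyadic set $\cD_J=\{1,2,4,\dots,2^{J-1}\}$. The GMWM estimator of the true value $\bt_0$ is
\begin{equation}\label{eq:gmwm}
\hat\bt=\operatorname*{argmin}_{\bt\in\bT}\ \{\hat\bn-\bn(\bt)\}^\top\widehat{\bm\Omega}\{\hat\bn-\bn(\bt)\}.
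\end{equation}
The minimum is taken over the whole of $\bT$, which is not compact.

We keep the conditions of \citet{V23} on the noise and on the weights, namely their Assumptions 1--3 and 5. Let $\Delta_t=Z_t-Z_{t-1}$.

\begin{Assumption}\label{as:noise}
$\Delta_t=g(\dots,\epsilon_{t-1},\epsilon_t)$ for a measurable function $g$ and an i.i.d.\ sequence $(\epsilon_t)$. Moreover, $\|\Delta_0\|_4<\infty$ and $\sum_{t\ge0}\|\Delta_t-\Delta_t^\star\|_4<\infty$, where $\Delta^\star_t$ is obtained by replacing $\epsilon_0$ with an independent copy.
\end{Assumption}

\begin{Assumption}\label{as:weight}
$\widehat{\bm\Omega}$ is symmetric and converges in probability to a positive-definite matrix $\bm\Omega$.
\end{Assumption}

Let $\psi^Z_{n,t}$ be the Haar coefficients of $(Z_t)$, and put $\bm\chi_t=[(\psi^Z_{n,t})^2]_{n\in\cN}$. Define
\[
\bm V_Z=\sum_{h\in\mathbb Z}\operatorname{Cov}(\bm\chi_0,\bm\chi_h),\qquad f(\beta)=\frac1{2-2\cos\beta}\sum_{h\in\mathbb Z}\operatorname{Cov}(\Delta_0,\Delta_h)e^{i\beta h}.
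\]
Thus $\bm V_Z$ is the asymptotic covariance of the WV in the absence of vibration, and $f$ is the generalized spectral density of $(Z_t)$, normalized so that $f=\sigma^2$ for a WN. Let $\bm A$ be the Jacobian of $\bn$ at $\bt_0$ and $\bm A_l=\partial\bn/\partial\alpha_l$ its column for the $l$th amplitude.

\begin{Theorem}\label{thm:wv}
Under Assumption \ref{as:noise}, for every $\bt_0\in\bT$,
\[
\sqrt T\{\hat\bn-\bn(\bt_0)\}\xrightarrow{\ d\ }N(\bm0,\bm V),\qquad \bm V=\bm V_Z+2\sum_{l=1}^Lf(\beta_l)\bm A_l\bm A_l^\top .
\]
\end{Theorem}

The proof is in Appendix~\ref{app:wv}. The second term of $\bm V$ is nonzero as soon as $(Z_t)$ has a random component, and it is missing from Theorem~1 of \citet{V23}.

To pass from $\hat\bn$ to $\hat\bt$, we call $\bt_0$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\bm A$ has rank $p$, and
\item[(R2)] every sequence $(\bt_m)$ in $\bT$ with $\bn(\bt_m)\to\bn(\bt_0)$ converges to $\bt_0$.
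\end{itemize}
Condition (R2) implies that $\bt_0$ is globally identified. It also excludes approximate solutions near the boundary of $\bT$ or at infinity. Our first lemma shows that regularity cannot be taken for granted.

\begin{lemma}\label{lem:fail}
Let $\cN=\cD_J$ with $J$ arbitrary. The parameter $\bt_0$ is not identified in any of the following cases:
\begin{itemize}
\item[(i)] the model contains a QN and $\beta_l=2\pi/3$ for some $l$;
\item[(ii)] the $|x_l|$ are distinct and $w_lx_l+w_mx_m=0$ for some $l\ne m$;
\item[(iii)] three sinusoids with equal $w_l$ have frequencies $\beta$ and $2\pi/3\pm\beta$, where $0<\beta<\pi/3$.
\end{itemize}
Moreover, (R1) fails if
\begin{itemize}
\item[(iv)] the model contains a WN and $\phi_k=-\phi_m$ for some $k,m$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:fail}. Cases (i) and (iii) are discrete relatives of the ambiguity found by \citet{Gr98}. The next lemma shows that failures are exceptional as soon as there is one more scale than there are parameters.

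\begin{lemma}\label{lem:generic}
Let $\cN=\cD_J$.
\begin{itemize}
\item[(i)] If $J\ge p+1$, the non-regular points lie in the zero set of a nonzero polynomial in the parameters that appear in \eqref{eq:y}. In particular, they lie in a closed Lebesgue-null subset of $\bT$.
\item[(ii)] If $L\ge2$ and $J\le p$, then $\bn$ maps two disjoint nonempty open subsets of $\bT$ onto the same open subset of $\mathbb R^J$.
\end{itemize}
\end{lemma}

The proof, in Appendix~\ref{app:generic}, uses the classical tangent space method for joins and secant varieties \citep{A87,CC06}. The part specific to our problem is to show that the AR1 and sinusoidal curves remain distinct, and are traced only once, after the other components have been projected out.

Lemma~\ref{lem:generic} does not say whether a given $\bt_0$ is regular. To decide this we use the following result on exponential polynomials. Two nonzero complex numbers are said to be in the same \emph{class} if their ratio is a root of unity.

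\begin{lemma}\label{lem:zeros}
There is an absolute constant $C_0$ with the following property. Let $u(n)=\sum_{s=1}^mc_sn^{e_s}z_s^n$, where $c_s\in\mathbb C$, $z_s\in\mathbb C\setminus\{0\}$ and $e_s\in\{0,\dots,4\}$. If $u(2^j)=0$ for $0\le j<C_0m^7$, then $u(2^j)=0$ for all $j\ge0$. Moreover, the sum of the terms whose $z_s$ lie in any given class vanishes at $n=2^j$ for all large $j$.
\end{lemma}

The known uniform bounds in the Skolem--Mahler--Lech theorem apply to arbitrary zeros and are at least exponential in $m$ \citep{S00,AV11}. The proof in Appendix~\ref{app:zeros} obtains a polynomial bound from the dyadic structure. It has the following consequence.

\begin{lemma}\label{lem:explicit}
There is an absolute constant $C$ such that the following holds for $\cN=\cD_J$ with $J\ge Cp^7$. Two parameters with the same $\bn$ have the same WV at all dyadic scales. Suppose further that the $|\phi_k|$ of $\bt_0$ are distinct.
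\begin{itemize}
\item[(i)] Every $\bt\in\bT$ with $\bn(\bt)=\bn(\bt_0)$ has the same WN, DR, RW and AR1 parameters as $\bt_0$.
\item[(ii)] If $L=1$, then $\bt_0$ is regular unless the model contains a QN and $\beta_1=2\pi/3$.
\item[(iii)] For any $L$, $\bt_0$ is regular if all $\beta_l/\pi$ and all $(\beta_l\pm\beta_m)/\pi$, $l\neq m$, are irrational and $\sum_{l\in S}w_l\cos(2^j\beta_l)\neq0$ for all $j\ge0$ and all nonempty $S\subset\{1,\dots,L\}$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:explicit}. For such $J$, Lemmas \ref{lem:fail} and \ref{lem:explicit} determine the regular points exactly in every model with a WN and one sinusoid. Finally, all exceptions disappear when a few short filters are added, as we prove in Appendix~\ref{app:all}.

\begin{lemma}\label{lem:all}
If $\cN\supset\{1,2,\dots,4K+8L+5\}$, then every $\bt_0\in\bT$ is regular.
\end{lemma}

Since $4K+8L+5\le4p+5$ and (R1) requires $J\ge p$, this number of filters is optimal up to a constant factor. We can now state the main result. Let $\bm M=(\bm A^\top\bm\Omega\bm A)^{-1}\bm A^\top\bm\Omega$, and let $\bm e_l\in\mathbb R^p$ be the coordinate vector of $\alpha_l$.

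\begin{Theorem}\label{thm:main}
Consider any model of the form \eqref{eq:model} under Assumptions \ref{as:noise} and \ref{as:weight}. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\cN=\cD_J$ with $J\ge p+1$, and $\bt_0$ is outside the null set of Lemma \ref{lem:generic};
\item[(b)] $\cN=\cD_J$ with $J\ge Cp^7$, the $|\phi_k|$ are distinct, and $\bt_0$ meets the conditions for regularity in Lemma \ref{lem:explicit}(ii) or (iii);
\item[(c)] $\cN\supset\{1,\dots,4K+8L+5\}$, and $\bt_0\in\bT$ is arbitrary.
\end{itemize}
Then $\bm M$ is well defined, the minimizer in \eqref{eq:gmwm} exists and is unique with probability tending to one, and
\[
\sqrt T(\hat\bt-\bt_0)\xrightarrow{\ d\ }N(\bm0,\bm\Xi),\qquad \bm\Xi=\bm M\bm V_Z\bm M^\top+2\sum_{l=1}^Lf(\beta_l)\,\bm e_l\bm e_l^\top .
\]
If $L\ge2$ and $\cN=\cD_J$ with $J\le p$, this conclusion fails on a nonempty open set of values $\bt_0$.
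\end{Theorem}

The proof is in Appendix~\ref{app:main}.

\begin{Remark}
The correction to $\bm\Xi$ changes only the variances of the amplitudes. It adds $2f(\beta_l)$, which is the asymptotic variance of the least squares estimator of an amplitude in stationary noise \citep{H73}. The covariance can therefore still be computed from $\bm V_Z$ for all other parameters, as \citet{V23} recommend. Since the correction does not depend on $\bm\Omega$, the weight $\bm V_Z^{-1}$ remains optimal whenever it exists.
\end{Remark}

\section{Case Studies: Inertial Sensor Models}\label{sec:case}

We first consider the model with one process of each kind, for which $p=8$. Lemma~3 of \citet{V23} treats it on a dense set of scales. By Theorem~\ref{thm:main}, nine dyadic scales suffice for almost every $\bt_0$. With sufficiently many dyadic scales, the exceptional set is exactly $\{\beta_1=2\pi/3\}$, that is, vibration at one third of the sampling frequency. With the filter lengths $2,4,6,\dots,34$ there is no exception.

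Their model for a rotating gyroscope has an AR1, a RW and two sinusoids, so that $p=7$. Eight dyadic scales suffice almost everywhere, and seven do not. No number of dyadic scales suffices everywhere. For example, by Lemma~\ref{lem:fail}(ii), the two pairs of sinusoids with
\[
(\alpha^2,\cos\beta)\in\big\{(\tfrac12,\tfrac12),(\tfrac52,-\tfrac14)\big\}\qquad\text{and}\qquad(\alpha^2,\cos\beta)\in\big\{(\tfrac32,-\tfrac12),(\tfrac32,\tfrac14)\big\}
\]
have the same WV at every dyadic scale.

To see the effect of the covariance correction, take a Gaussian WN with one sinusoid and a fixed $\bm\Omega$. Then $\bm V_Z$ is proportional to $\sigma^4$ and $\bm M$ does not depend on $\sigma^2$. The asymptotic variance of $\hat\alpha_1$ is $c\sigma^4+2\sigma^2$ for a constant $c$. A confidence interval based on $\bm V_Z$ alone therefore has an asymptotic coverage that tends to zero as $\sigma\to0$.

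\section{Conclusions}\label{sec:concl}

The GMWM with vibration noise needs no identifiability, rank or compactness assumption at almost every parameter value once $J\ge p+1$. It needs none at any parameter value once some short filters are added. Our limits are pointwise in $\bt_0$ and use a fixed set of scales. We do not claim that the exponent $7$ in Lemma~\ref{lem:explicit} is optimal, and the conditions in part (iii) of that lemma are only sufficient. For $L=1$, the bound $p+1$ is not always attained, since two scales identify a sinusoid observed alone \citep[Lemma~2]{V23}.

\begin{thebibliography}{99}\small
\bibitem[{\AA}dlandsvik(1987)]{A87} {\AA}dlandsvik, B. (1987). Joins and higher secant varieties. \emph{Math. Scand.} 61, 213--222.
\bibitem[Amoroso and Viada(2011)]{AV11} Amoroso, F. and E. Viada (2011). On the zeros of linear recurrence sequences. \emph{Acta Arith.} 147, 387--396.
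\bibitem[Basu et~al.(2006)]{BPR} Basu, S., R. Pollack and M.-F. Roy (2006). \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer.
\bibitem[Bochnak et~al.(1998)]{BCR} Bochnak, J., M. Coste and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\bibitem[Brownawell and Masser(1986)]{BM86} Brownawell, W. D. and D. W. Masser (1986). Vanishing sums in function fields. \emph{Math. Proc. Cambridge Philos. Soc.} 100, 427--434.
\bibitem[Chiantini and Ciliberto(2006)]{CC06} Chiantini, L. and C. Ciliberto (2006). On the concept of $k$-secant order of a variety. \emph{J. London Math. Soc.} 73, 436--454.
\bibitem[Delmas(2001)]{D01} Delmas, J.-P. (2001). Asymptotic normality of sample covariance matrix for mixed spectra time series: application to sinusoidal frequencies estimation. \emph{IEEE Trans. Inform. Theory} 47, 1681--1687.
\bibitem[Dobrowolski(1979)]{Do79} Dobrowolski, E. (1979). On a question of Lehmer and the number of irreducible factors of a polynomial. \emph{Acta Arith.} 34, 391--401.
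\bibitem[Elvander and Karlsson(2021)]{EK21} Elvander, F. and J. Karlsson (2021). Mixed-spectrum signals: discrete approximations and variance expressions for covariance estimates. arXiv:2106.14696.
\bibitem[Greenhall(1998)]{Gr98} Greenhall, C. A. (1998). Spectral ambiguity of Allan variance. \emph{IEEE Trans. Instrum. Meas.} 47, 623--627.
\bibitem[Guerrier and Molinari(2016)]{GM16} Guerrier, S. and R. Molinari (2016). On the identifiability of latent models for dependent data. arXiv:1607.05884.
\bibitem[Guerrier et~al.(2022)]{G22} Guerrier, S., R. Molinari, M.-P. Victoria-Feser and H. Xu (2022). Robust two-step wavelet-based inference for time series models. \emph{J. Amer. Statist. Assoc.} 117, 1996--2013.
\bibitem[Guerrier et~al.(2013)]{G13} Guerrier, S., J. Skaloud, Y. Stebler and M.-P. Victoria-Feser (2013). Wavelet-variance-based estimation for composite stochastic processes. \emph{J. Amer. Statist. Assoc.} 108, 1021--1030.
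\bibitem[Hall and Heyde(1980)]{HH} Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Hannan(1973)]{H73} Hannan, E. J. (1973). The estimation of frequency. \emph{J. Appl. Probab.} 10, 510--519.
\bibitem[Li et~al.(1994)]{LKY94} Li, T.-H., B. Kedem and S. Yakowitz (1994). Asymptotic normality of sample autocovariances with an application in frequency estimation. \emph{Stochastic Process. Appl.} 52, 329--349.
\bibitem[Schmidt(2000)]{S00} Schmidt, W. M. (2000). Zeros of linear recurrence sequences. \emph{Publ. Math. Debrecen} 56, 609--630.
\bibitem[Voirol et~al.(2023)]{V23} Voirol, L., D. A. Cucci, M. Karemera, W. Chu, R. Molinari and S. Guerrier (2023). Accounting for vibration noise in stochastic measurement errors. arXiv:2303.18167.
\bibitem[Wu(2005)]{W05} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
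\end{thebibliography}

\newpage
\appendix
\centerline{\Large\sc Appendices}

\section{Proof of Theorem \ref{thm:wv}}\label{app:wv}

We condition on the phases. The limit will not depend on them.

\emph{Expansion.} Let $H_n$ be the transfer function of the Haar filter. Then
\[
\psi_{n,t}=\psi^Z_{n,t}+\psi^S_{n,t},\qquad \psi^S_{n,t}=\sum_l\alpha_l\operatorname{Im}\{H_n(\beta_l)e^{i(\beta_lt+U_l)}\}.
\]
None of $2\beta_l$ and $\beta_l\pm\beta_m$, $l\ne m$, belongs to $2\pi\mathbb Z$. The average of $(\psi^S_{n,t})^2$ is therefore $\sum_l\alpha_l^2|H_n(\beta_l)|^2/2+O(T^{-1})$, and $\bm A_l$ has entries $\alpha_l|H_n(\beta_l)|^2$.

The process $(\psi^Z_{n,t})$ is a finite filter of $(\Delta_t)$ with transfer function $H_n(\beta)/(1-e^{-i\beta})$. With $\tilde\Delta_t=\Delta_t-\E\Delta_t$, shifting the summation index gives
\[
\sum_{t=2n}^Te^{i\beta_lt}\psi^Z_{n,t}=\frac{\overline{H_n(\beta_l)}}{1-e^{i\beta_l}}\sum_{t=1}^Te^{i\beta_lt}\tilde\Delta_t+O_p(1).
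\]
Expanding the square in $\hat\nu_n$, we obtain
\begin{equation}\label{eq:expand}
\sqrt T\{\hat\bn-\bn(\bt_0)\}=\frac1{\sqrt T}\sum_{t=1}^T\Big[\bm\chi_t-\E\bm\chi_t+2\sum_l\bm A_l\operatorname{Im}\Big\{\frac{e^{i(\beta_lt+U_l)}\tilde\Delta_t}{1-e^{i\beta_l}}\Big\}\Big]+o_p(1).
\end{equation}

\emph{Martingale approximation.} Let $\mathcal F_t=\sigma(\epsilon_s:s\le t)$ and $\mathcal P_t=\E[\cdot|\mathcal F_t]-\E[\cdot|\mathcal F_{t-1}]$. Let $\eta_t$ be $\tilde\Delta_t$ or a linear combination of the entries of $\bm\chi_t-\E\bm\chi_t$. We have $\|\mathcal P_0\eta_k\|_2\le\|\eta_k-\eta_k^\star\|_2$ \citep[Theorem~1]{W05}. Assumption~\ref{as:noise} and the Cauchy--Schwarz inequality thus give $\sum_k\|\mathcal P_0\eta_k\|_2<\infty$. For real $\lambda$, the variables $d_t=\sum_{k\ge0}e^{i\lambda k}\mathcal P_t\eta_{t+k}$ are stationary martingale differences. Since $\eta_t=\sum_{k\geq0}\mathcal P_{t-k}\eta_t$, orthogonality and dominated convergence give
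\[
\Big\|\sum_{t=1}^Te^{i\lambda t}(\eta_t-d_t)\Big\|_2\le\sum_{k\ge0}\sqrt{2\min(k,T)}\,\|\mathcal P_0\eta_k\|_2=o(\sqrt T).
\]
In particular, $\E|d_0|^2=\sum_h\operatorname{Cov}(\eta_0,\eta_h)e^{i\lambda h}$.

\emph{Limit.} The inner product of \eqref{eq:expand} with $\bm c\in\mathbb R^J$ now equals $T^{-1/2}\sum_tm_t+o_p(1)$. Here $m_t=\sum_\lambda e^{i\lambda t}d_t^\lambda$, the sum runs over $\lambda\in\{0,\pm\beta_1,\dots,\pm\beta_L\}$, and the $d^\lambda_t$ are stationary martingale differences with
\[
d^{-\lambda}_t=\overline{d^\lambda_t},\qquad\E|d_t^0|^2=\bm c^\top\bm V_Z\bm c,\qquad \E|d_t^{\beta_l}|^2=f(\beta_l)(\bm c^\top\bm A_l)^2 .
\]
For any integrable stationary function $\kappa_t$ of the sequence $(\epsilon_t)$, the average $T^{-1}\sum_te^{i\mu t}\kappa_t$ converges in $L^1$ to $\E\kappa_0$ if $\mu\in2\pi\mathbb Z$, and to zero otherwise. This follows by approximating $\kappa_0$ in $L^1$ by bounded functions of finitely many $\epsilon_s$. Among our frequencies, $\lambda+\lambda'\in2\pi\mathbb Z$ only if $\lambda'=-\lambda$. Hence
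\[
\frac1T\sum_t\E[m_t^2|\mathcal F_{t-1}]\longrightarrow\sum_\lambda\E|d^\lambda_0|^2=\bm c^\top\bm V\bm c\quad\text{in }L^1 .
\]
The Lindeberg condition holds because $|m_t|\le\sum_\lambda|d_t^\lambda|$, which is stationary and square integrable. The martingale central limit theorem \citep[Corollary~3.1]{HH} and the Cram\'er--Wold device complete the proof. \hfill$\square$

\section{Proof of Lemma \ref{lem:fail}}\label{app:fail}

Throughout, $n$ is a power of two.

(i) We have $\cos(2\pi n/3)=-1/2$, so $s_n(-1/2)=1$. Thus $\bm y$ depends on $(Q^2,a_l)$ only through $6Q^2+a_l$.

(ii) Replace $\beta_l$ by $\pi-\beta_l$ and keep $w_l$ fixed. This leaves $y_n$ unchanged for even $n$ and adds $4w_lx_l$ to $y_1$. Doing so for both $l$ and $m$, and reordering, gives a different point of $\bT$ with the same $\bm y$.

(iii) The three values $\cos(h\beta_l)$ sum to zero for every integer $h$ not divisible by $3$. As $(1-\cos v)^2=\frac32-2\cos v+\frac12\cos2v$, the three sinusoids contribute $9w_l/2$ to $y_n$, whatever $\beta$ is.

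(iv) Let $\bm h(\phi)=[3-4\phi^n+\phi^{2n}]_n$. Modulo the WN column of $\bm A$, and up to scaling the rows, the two columns of an AR1 span the same space as $\bm h(\phi)$ and $\bm h'(\phi)$. Since $\bm h(-\phi)-\bm h(\phi)=(8\phi,0,\dots,0)^\top$, the four columns belonging to $\pm\phi$ span at most three dimensions. \hfill$\square$

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}

From now on we use the coordinates $(\sigma^2,Q^2,\omega^2,\gamma^2,b_k,\phi_k,a_l,x_l)$, which are diffeomorphic to the original ones. Let $\overline\bT$ be the closure of $\bT$ in these coordinates. The map $\bm y$ is polynomial and
\[
y_1=2\sigma^2+6Q^2+\omega^2+\gamma^2+\sum_kb_k+\sum_la_l .
\]
A sequence in $\bT$ along which $\bm y$ converges is therefore bounded. Consequently, (R2) follows from
\begin{equation}\label{eq:closed}
\bt^*\in\overline\bT\ \text{ and }\ \bm y(\bt^*)=\bm y(\bt_0)\quad\Longrightarrow\quad\bt^*=\bt_0 .
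\end{equation}

Let $\Lambda$ be the span of the $q$ vectors that belong to WN, QN, DR and RW in \eqref{eq:y}. A nontrivial combination of them is a polynomial in $n$ with at most $q-1$ sign changes in its coefficients. Indeed, there is no term in $n^2$, and if WN is absent the coefficients of $n$ and $n^3$ have the same sign. By Descartes' rule, the projection of $\Lambda$ on any $q$ coordinates is bijective.

For $0\le k<J-q$, there is thus a unique linear form $\ell_k$ that vanishes on $\Lambda$ and equals the coordinate $n=2^{q+k}$ plus a combination of the first $q$ coordinates. The coefficient $\lambda$ of the coordinate $n=1$ in $\ell_0$ is nonzero, since otherwise $\ell_0$ would involve at most $q$ coordinates. Put $N_k=2^{q+k+1}$, $\bm r=[r_n]_n$ and $\bm s=[s_n]_n$. For $\bm v\in\{\bm r,\bm s\}$, the polynomial $\ell_k(\bm v(x))$ has degree $N_k-2$. These polynomials define a morphism
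\[
\Phi_{\bm v}=[\ell_0(\bm v):\ell_1(\bm v):\cdots]
\]
from the complex projective line onto a curve. We will use the following consequence of the degrees:
\begin{equation}\label{eq:pole}
\ell_2(\bm v)/\ell_0(\bm v)\text{ has a pole of order }3N_0\text{ at }\infty,\text{ and its other poles have order less than }N_0 .
\end{equation}

\emph{Step 1: if $J\ge q+3$, then $\Phi_{\bm v}$ is birational onto its image.} Lift $\Phi_{\bm v}$ to the normalization of the image, and let $\varrho$ be its ramification index at $\infty$. If $\varrho=1$, the function $\ell_2/\ell_0$ has a pole of order $3N_0$ at the image of $\infty$. By \eqref{eq:pole} this point has no other preimage, so the degree is one.

Suppose that $\varrho>1$. It divides the order $N_0$ of the pole of $\ell_1(\bm v)/\ell_0(\bm v)$ at $\infty$, so it is even. Then $\Phi_{\bm v}$ is invariant near $\infty$ under an involution $x\mapsto-x(1+\varepsilon)$, where $\varepsilon=\varepsilon(x)\to0$. Multiplying by a scalar function, we replace $\bm v$ by $\tilde{\bm v}$, where
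\[
\tilde r_n(x)=\frac{(x-1)^3}{x}r_n(x)=x^{2n}-4x^n+3+n(x-x^{-1}),\qquad\tilde s_n(x)=4(1-x)^2s_n(x).
\]
The polynomial $\tilde s_n$ is even when $n$ is even. Hence $F_k=\ell_k(\tilde{\bm v})$ has degree $N_k$, and its odd part $F^-_k$ is a combination of $x$ and $x^{-1}$. Moreover $F_0^-\ne0$, because $F_0^-(1)$ equals $-4\lambda$ or $-8\lambda$. By invariance, the ratio
\[
\frac{F_k(-x(1+\varepsilon))}{F_k(x)}=1+\{N_k+o(1)\}\varepsilon-\frac{2F^-_k(x(1+\varepsilon))}{F_k(x)}
\]
does not depend on $k$. Comparing $k=1$ with $k=2$ gives $\varepsilon=O(|x|^{1-N_1})$. Comparing $k=0$ with $k=1$ then gives $F_0^-(x(1+\varepsilon))=O(|x|^{1-N_0})$. For $q\ge1$ this is impossible, as $N_0\ge4$. For $q=0$ it is also impossible, as $F_0^-$ is then $-3x-x^{-1}$ or $-8x$.

\emph{Step 2: if $J\ge q+4$, then $\Phi_{\bm r}$ and $\Phi_{\bm s}$ have different images.} Otherwise Step~1 gives a M\"obius map $\phi\mapsto x$ with $\Phi_{\bm r}(\phi)=\Phi_{\bm s}(x)$. By \eqref{eq:pole} it fixes $\infty$, so it is affine. Write $2x=z+z^{-1}$ with $|z|$ large, so that $\tilde s_n(x)=(z^n-2+z^{-n})^2$. For $k=2,3$ we have
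\[
\ell_k(\tilde{\bm r}(\phi))=\phi^{N_k}\{1+O(|\phi|^{-3})\},\qquad\ell_k(\tilde{\bm s}(x))=z^{N_k}\{1+O(|z|^{-3})\}.
\]
Equating the ratios $\ell_3/\ell_2$ gives $z=\zeta\phi+O(|\phi|^{-2})$ for a root of unity $\zeta$. Then $2x=\zeta\phi+(\zeta\phi)^{-1}+O(|\phi|^{-2})$, which is not affine in $\phi$.

\emph{Step 3: the rank.} Let $J\ge p$ and $\bm\xi=(\phi_1,\dots,\phi_K,x_1,\dots,x_L)$. Let $\bm v_i$ be the curve, $\bm r$ or $\bm s$, attached to $\xi_i$. The other coordinates enter $\bm y$ linearly. Define
\[
\mathcal E(\bm\xi)=\Lambda+\operatorname{span}_i\{\bm v_i(\xi_i)\},\qquad\mathcal T(\bm\xi)=\mathcal E(\bm\xi)+\operatorname{span}_i\{\bm v_i'(\xi_i)\}.
\]
On $\bT$, the space $\mathcal T(\bm\xi)$ is the range of the Jacobian of $\bm y$. The entries of $\bm v_i$ have distinct degrees, so no nonzero linear form vanishes identically on this curve. Take a subspace of codimension at least two and two independent forms that vanish on it. Applied to $\bm v_i$, they give independent polynomials, whose Wronskian is nonzero. Adjoining $\bm v_i(\xi_i)$ and $\bm v'_i(\xi_i)$ therefore raises the dimension by two, except for finitely many $\xi_i$. By induction, $\dim\mathcal T(\bm\xi)=p$ outside the zero set of a nonzero polynomial $\Gamma(\bm\xi)$. Condition (R1) holds on $\bT^\circ=\bT\cap\{\Gamma\ne0\}$.

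\emph{Step 4: proof of (i).} We use standard facts on semialgebraic sets \citep{BCR}: maps do not increase dimension, injective maps preserve it, and semialgebraic selections exist and are smooth off a set of lower dimension. The set of $\bt_0$ at which \eqref{eq:closed} fails is semialgebraic, so it suffices to show that its interior is empty.

Suppose that it is not. The set $\bm y(\overline\bT\setminus\bT^\circ)$ has dimension less than $p$. So does its preimage in $\bT^\circ$, where $\bm y$ is locally injective. Hence there is an open box in $\bT^\circ$ and, on it, a smooth map $\bt\mapsto\bt^*\in\bT^\circ$ with $\bt^*\ne\bt$ and $\bm y(\bt^*)=\bm y(\bt)$. Differentiation gives $\mathcal T(\bm\xi)\subset\mathcal T(\bm\xi^*)$, and the two spaces are equal since both have dimension $p$.

Because $p<J$, the space $\mathcal T(\bm\xi)$ contains $\bm v_i(x)$ for only finitely many $x$. By continuity, $\bm\xi^*$ does not change when the linear coordinates vary, so it is a function of $\bm\xi$. As these coordinates vary, $\bm y(\bt)$ fills an open subset of $\mathcal E(\bm\xi)$ and stays in $\mathcal E(\bm\xi^*)$. Thus $\mathcal E(\bm\xi)=\mathcal E(\bm\xi^*)$, and
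\[
\bm v_i(\xi_i^*)\equiv\sum_mc_{im}(\bm\xi)\bm v_m(\xi_m)\pmod\Lambda
\]
for a smooth invertible matrix $(c_{im})$. Differentiating in $\xi_m$ yields
\[
\frac{\partial\xi_i^*}{\partial\xi_m}\,\bm v_i'(\xi_i^*)\equiv c_{im}\bm v_m'(\xi_m)\pmod{\mathcal E(\bm\xi)} .
\]
The vectors $\bm v'_m(\xi_m)$ are independent modulo $\mathcal E(\bm\xi)$, so each row of $(c_{im})$ has only one nonzero entry. Hence $\Phi_{\bm v_i}(\xi^*_i)=\Phi_{\bm v_{\pi(i)}}(\xi_{\pi(i)})$ for a permutation $\pi$.

We have $J\ge q+3$, and $J\ge q+5$ if both curves occur. Distinct irreducible curves meet in a finite set. If the coordinates of $\bm\xi$ avoid a suitable finite set, Steps 1 and 2 therefore give $\bm v_i=\bm v_{\pi(i)}$ and $\xi^*_i=\xi_{\pi(i)}$. The ordering in $\bT$ forces $\bm\xi^*=\bm\xi$. Linear independence then gives $\bt^*=\bt$, a contradiction.

\emph{Step 5: proof of (ii).} Let $J=p$. Choose $\bm\xi$ with distinct $|x_l|$ and $x_1>0>x_2$, such that $\Gamma$ is nonzero both at $\bm\xi$ and at the point obtained by changing the signs of $x_1$ and $x_2$. Choose the amplitudes so that $w_1x_1+w_2x_2=0$. The proof of Lemma~\ref{lem:fail}(ii) gives two distinct points with the same image, and $\bn$ is a local diffeomorphism at both. Suitable neighbourhoods of these points have the same open image. The case $J<p$ follows by projecting on the first $J$ coordinates. \hfill$\square$

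\section{Proof of Lemma \ref{lem:zeros}}\label{app:zeros}

Fix the exponents $e_s$. Let $\mathcal V\subset\mathbb C^m\times(\mathbb C\setminus\{0\})^m$ be the variety of all $(\bm c,\bm z)$ for which $u(2^j)=0$ for $0\le j<m^3$. Its irreducible components are defined over $\Qb$. Given a component $\mathcal Y$, we put two indices $s,s'$ in the same \emph{block} if $z_s/z_{s'}$ is constant on $\mathcal Y$.

\emph{Step 1: there are $m$ consecutive values $j<m^3$ for which the sum of the terms of $u(2^j)$ over each block vanishes on $\mathcal Y$.} We use Wronskians, as in the work of \citet{BM86} on vanishing sums.

Let $\mathbb F$ be the function field of $\mathcal Y$ over $\Qb$. It has a derivation $\delta$ whose field of constants is $\Qb$: on a transcendence basis $(t_i)$, set $\delta t_i=\lambda_it_i$ with $\lambda_i\in\Qb$ linearly independent over $\mathbb Q$. For each block $S$, choose one of its $z_s$ and call it $z_S$. The elements $\mu_S=\delta z_S/z_S$ are distinct. Choose also a $\Qb$-basis $g_{S,1},\dots,g_{S,m_S}$ of the span of $\{c_s:s\in S\}$, and let $m'=\sum_Sm_S\le m$. We may assume $m'\geq1$. Up to a nonzero factor, the Wronskian of the $m'$ elements $g_{S,k}z_S^n$ is
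\[
\mathcal W(n)=\det\big[(\delta+n\mu_S)^ig_{S,k}\big]_{0\le i<m',\,(S,k)} .
\]
This is a polynomial in $n$ of degree less than $m^2$.

Suppose that $\mathcal W$ is the zero polynomial. Then there are $P_i\in\mathbb F[n]$, $i<m'$, not all zero, such that for every $S$ the operator $\mathcal L_S=\sum_iP_i(n)(\delta+n\mu_S)^i$ annihilates all $g_{S,k}$, identically in $n$. Let $d=\max_i(i+\deg P_i)$, let $\rho_i$ be the coefficient of $n^{d-i}$ in $P_i$, and put $\rho(x)=\sum_i\rho_ix^i$. This polynomial is nonzero and has degree at most $\min(d,m'-1)$. For $h\le d$, the coefficient of $n^{d-h}$ in $\mathcal L_S$ is a differential operator of order at most $h$, in which $\delta^h$ has coefficient $\rho^{(h)}(\mu_S)/h!$. It annihilates $m_S$ elements that are independent over the constants, so it is zero if $h<m_S$. Thus $\rho$ vanishes to order at least $m_S$ at each $\mu_S$, which contradicts $\deg\rho<m'$.

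So $\mathcal W$ has fewer than $m^2$ zeros. Divide $\{0,\dots,m^3-1\}$ into $m^2$ runs of length $m$. On one of these runs $\mathcal W(2^j)$ never vanishes, so the elements $g_{S,k}z_S^{2^j}$ are independent over $\Qb$. The sum over the block $S$ is a $\Qb$-combination of those that belong to $S$. As $u(2^j)=0$ in $\mathbb F$, each block sum is zero.

\emph{Step 2: the constant ratios have bounded degree and height.} Let $\mathcal A$ be the finite set of values that a ratio $z_s/z_{s'}$ takes on a component on which it is constant. For a given pair $(s,s')$, a number $\kappa$ is such a value if and only if there exist a point of $\mathcal V$ and $\epsilon>0$ such that $z_s=\kappa z_{s'}$ at all points of $\mathcal V$ within distance $\epsilon$ of it. The real parts of these values are therefore described by a formula over the reals with one free variable and two quantifier blocks of $O(m)$ variables each. The same is true of the imaginary parts. The polynomials in these formulas have integer coefficients, with degrees and bit sizes $2^{O(m^3)}$.

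Quantifier elimination \citep[Theorem~14.16]{BPR} turns such a formula, with degrees at most $d$ and bit sizes at most $\tau$, into a quantifier-free one with degrees $d^{O(m^2)}$ and bit sizes $\tau d^{O(m^2)}$. Each point of a finite subset of $\mathbb R$ defined without quantifiers is a root of one of the nonzero polynomials that define it. Hence every $\kappa\in\mathcal A$ has degree and absolute logarithmic Weil height $h(\kappa)$ at most $D$, where $\log D=O(m^5)$.

\emph{Step 3: choice of a starting scale.} Now let $(\bm c,\bm z)$ be the point in the statement. Call $k\geq0$ \emph{bad} for $(s,s')$ if $(z_s/z_{s'})^{2^k}$ lies in $\mathcal A$ and is not a root of unity of odd order. Suppose that $k<k'$ are both bad, and put $\kappa=(z_s/z_{s'})^{2^k}$.

If $\kappa$ is not a root of unity, then $h(\kappa)\ge cD^{-2}$ for an absolute constant $c>0$, by a weak form of the theorem of \citet{Do79}. Also $2^{k'-k}h(\kappa)=h(\kappa^{2^{k'-k}})\le D$. If $\kappa$ is a root of unity, its order is divisible by $2^{k'-k+1}$, so its degree is at least $2^{k'-k}$. In both cases $k'-k=O(m^5)$.

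There are at most $m^2$ pairs, so some $k=O(m^7)$ is bad for none of them. We choose $C_0$ so that $k+m^3\le C_0m^7$. The point with coordinates $(c_s2^{ke_s},z_s^{2^k})$ then lies on a component $\mathcal Y$ of $\mathcal V$.

\emph{Step 4: propagation to all larger scales.} Let $S$ be a block of $\mathcal Y$ and $s_0\in S$. By Step~3, the numbers $\zeta_s=(z_s/z_{s_0})^{2^k}$, $s\in S$, are roots of unity of odd order. The cyclotomic field $\mathbb K$ that they generate has an automorphism which squares each of them. Put $\bm v_j=[2^{je_s}\zeta_s^{2^j}]_{s\in S}$. Then $\bm v_{j+1}$ is the image of $\bm v_j$ under a fixed semilinear map of $\mathbb K^S$.

Let $j_0$ be the start of the run found in Step~1. Once a term of $\bm v_{j_0},\bm v_{j_0+1},\dots$ lies in the $\mathbb K$-span of the preceding terms, semilinearity shows that all later terms lie in the same span. So the first $m$ terms span all the others. By Step~1, the linear form with coefficients $c_s2^{ke_s}$ vanishes on these $m$ terms, and hence on all of them. The sum over $S$ thus vanishes at $n=2^j$ for all $j\ge k+j_0$. Each class is a union of blocks, and $u(2^j)=0$ for $j<k+j_0$ by hypothesis. This proves both claims. \hfill$\square$

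\section{Proof of Lemma \ref{lem:explicit}}\label{app:explicit}

We use a discrete form of the telescoping identity of \citet{Gr98}. For $\bt\in\overline\bT$, direct substitution shows that $y_n(\bt)=4G_{\bt}(n)-G_{\bt}(2n)$, where
\begin{equation}\label{eq:G}
\begin{split}
G_{\bt}(n)={}&\sigma^2n+2Q^2-\frac{\omega^2n^4}{12}+\gamma^2\frac{n-n^3}6\\
&+\sum_kb_k\frac{(1-\phi_k^2)n/2-\phi_k(1-\phi_k^n)}{(1-\phi_k)^3}+\sum_l\frac{w_l}2(1-\cos n\beta_l)
\end{split}
\end{equation}
and $w_l=a_l/(1-x_l)^2$. On the boundary, a term with $\phi_k=1$ is read as a RW with parameter $b_k$, and a term with $x_l=1$ as a DR with parameter $a_l$.

Let $G$ be either $G_{\bt^*}-G_{\bt_0}$, where $\bt^*\in\overline\bT$ and $\bm y(\bt^*)=\bm y(\bt_0)$, or the derivative of $G_{\bt}$ at $\bt_0$ along a vector in the kernel of the Jacobian. In both cases
\begin{equation}\label{eq:double}
G(2n)=4G(n),\qquad n\in\cN .
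\end{equation}
Thus $u(n)=G(n)-G(1)n^2$ vanishes on $\cD_J$. It has at most $2K+4L+5\le5p$ terms, so Lemma~\ref{lem:zeros} applies with $C=5^7C_0$. In particular \eqref{eq:double} holds for all powers of two, which proves the first assertion. In the rest of the proof, $n$ runs over all powers of two and the $|\phi_k|$ are distinct.

\emph{Identification.} Take $G=G_{\bt^*}-G_{\bt_0}$. The sum over the class of $\phi_k$ vanishes for large $n$, so $\bt^*$ has an AR1 with $|\phi^*|=|\phi_k|$. There are $K$ distinct moduli, so it has exactly one for each $k$. Their coefficients $b\phi/(1-\phi)^3$ agree. This coefficient has the sign of $\phi$, so the two AR1 components coincide.

The AR1 terms therefore cancel in $u$. Comparing the orders of growth of the remaining terms shows that $G(1)=0$, that the RW and WN parameters agree, and that
\begin{gather}
\omega^2=\omega^{*2}+\sum_{l:\,x_l^*=1}a^*_l,\notag\\
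4Q^2+\sum_lw_l(1-\cos n\beta_l)=4Q^{*2}+\sum_{l:\,x^*_l\ne1}w_l^*(1-\cos n\beta^*_l).\label{eq:rest}
\end{gather}
This proves (i). To obtain \eqref{eq:closed}, it remains to show that the sinusoids coincide.

In case (ii), put $t_j=\cos(2^j\beta_1)$, so that $t_{j+1}=2t_j^2-1$. If the sum on the right of \eqref{eq:rest} is empty or $w_1^*=0$, then $t_j$ is constant. This forces $\beta_1=2\pi/3$ and $Q^{*2}>0$, which is the excluded case. Otherwise $t^*_j=\cos(2^j\beta_1^*)$ satisfies $t_0^*\neq1$ and $t_j^*=\lambda t_j+\mu$, where $\lambda=w_1/w_1^*>0$. Hence
\[
2(\lambda t+\mu)^2-1=\lambda(2t^2-1)+\mu\qquad\text{for } t\in\{t_0,t_1,\dots\}.
\]
If this set has at least three points, then $\lambda=1$ and $\mu=0$, as required. If not, one of three patterns occurs:
\[
t_1=t_0=-\tfrac12;\qquad t_2=t_1\ne t_0\in\{-1,\tfrac12\};\qquad t_1\ne t_2=t_0\in\{\cos\tfrac{2\pi}5,\cos\tfrac{4\pi}5\}.
\]
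The sequence $(t_j^*)$ has the same pattern, and $t^*_1-t^*_0$ has the same sign as $t_1-t_0$. In the last two patterns this sign determines the starting point, so $t_0^*=t_0$ and $\lambda=1$. In the first pattern $t^*_0=t_0$ and there is no QN by hypothesis, so \eqref{eq:rest} gives $w_1^*=w_1$.

In case (iii), the numbers $e^{\pm i\beta_l}$ lie in $2L$ distinct classes, none of which contains $1$. Each of these classes must contain one of the at most $2L$ numbers $e^{\pm i\beta^*_l}$, and hence contains exactly one. After relabelling, the latter are $(\zeta_le^{i\beta_l})^{\pm1}$, with $w^*_l\zeta_l^n=w_l$ for large $n$. So $w^*_l=w_l$ and $\zeta_l^n=1$ for large $n$, and \eqref{eq:rest} gives $Q^{*2}=Q^2$. Suppose that some $\zeta_l\ne1$, and take the largest $n$ for which $S=\{l:\zeta_l^n\ne1\}$ is nonempty. Then $\zeta_l^n=-1$ on $S$, and \eqref{eq:rest} reduces to $\sum_{l\in S}w_l\cos n\beta_l=0$. This contradicts the hypothesis.

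\emph{Rank.} Take $G$ to be the derivative, and denote the entries of the kernel vector by dots. Suppose that $G_{\bt_0}$ contains a term $cz^n$ with $c\neq0$, whose class contains neither $1$ nor the base of any other term. The sum of $u$ over this class is $(\dot c+cn\dot z/z)z^n$. It vanishes for all large $n$, so $\dot c=\dot z=0$. This applies to every AR1 component. Comparing orders of growth then gives $\dot\omega^2=\dot\gamma^2=G(1)=0$, where $\dot\omega^2$ denotes the entry for $\omega^2$, and so on. We are left with
\begin{equation}\label{eq:restdot}
2\dot\sigma^2n+4\dot Q^2+\sum_l\{\dot w_l(1-\cos n\beta_l)+w_l\dot\beta_l\,n\sin n\beta_l\}=0 .
\end{equation}
In case (iii) the same argument gives $\dot w_l=\dot\beta_l=0$, and then $\dot\sigma^2=\dot Q^2=0$.

In case (ii), suppose that $\dot\beta_1\ne0$. Dividing \eqref{eq:restdot} by $n$ shows that $\sin n\beta_1$ converges, and hence so does $\cos2n\beta_1=1-2\sin^2n\beta_1$. Thus $e^{in\beta_1}$ converges to $1$, the only fixed point of squaring on the circle. This fixed point is repelling, so $e^{i\beta_1}$ has order $2^h$ for some $h$, and $h\ge2$ because $0<\beta_1<\pi$. In \eqref{eq:restdot}, large $n$ give $\dot\sigma^2=\dot Q^2=0$, then $n=2^{h-1}$ gives $\dot w_1=0$, and $n=2^{h-2}$ gives $\dot\beta_1=0$, a contradiction.

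Therefore $\dot\beta_1=0$. It follows that $\dot\sigma^2=0$ and $4\dot Q^2+\dot w_1(1-t_j)=0$ for all $j$. Either $t_j$ is not constant or there is no QN, and in both cases $\dot w_1=\dot Q^2=0$. Hence (R1) holds. \hfill$\square$

\section{Proof of Lemma \ref{lem:all}}\label{app:all}

Let $G$ be either of the two functions in \eqref{eq:double}. The sequence $4G(n)-G(2n)$ is a polynomial of degree at most four plus exponential terms. For the difference, these are $z^n$ and $z^{2n}$ for at most $2K+4L$ bases $z$. For the derivative, they are $z^n$, $nz^n$, $z^{2n}$ and $nz^{2n}$ for $K+2L$ bases. In both cases the sequence satisfies a linear recurrence of order at most $4K+8L+5$. By the assumption on $\cN$, it vanishes for all $n\ge1$.

It follows that $G(n)=4^{-j}G(2^jn)$ for all $n$ and $j$. By \eqref{eq:G}, $G(n)=\kappa_4n^4+\kappa_3n^3+O(n)$ for some constants $\kappa_3$ and $\kappa_4$. Letting $j\to\infty$ gives first $\kappa_4=\kappa_3=0$ and then $G\equiv0$.

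The sequences $n^ez^n$ are linearly independent. The $K+2L$ bases $\phi_k$ and $e^{\pm i\beta_l}$ of $G_{\bt_0}$ are distinct, differ from $0$ and $\pm1$, and have nonzero coefficients. For the difference, each of them must occur in $G_{\bt^*}$ with the same coefficient. This determines all $K$ AR1 components and all $L$ sinusoids of $\bt^*$, and the polynomial part then determines the other parameters. So \eqref{eq:closed} holds. For the derivative, the coefficients of $z^n$ and $nz^n$ show that the AR1 and sinusoidal entries of the kernel vector vanish, and the polynomial part shows that the others do. So (R1) holds. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

In each of the cases (a)--(c), $\bt_0$ is regular by Lemma \ref{lem:generic}, \ref{lem:explicit} or \ref{lem:all}. By (R1), $\bm A^\top\bm\Omega\bm A$ is positive definite. Let $\mathcal B$ be an open ball centred at $\bt_0$ with closure in $\bT$. By (R2), $\|\bn(\bt)-\bn(\bt_0)\|$ is bounded away from zero on $\bT\setminus\mathcal B$. We have $\hat\bn\to\bn(\bt_0)$ and $\widehat{\bm\Omega}\to\bm\Omega$ in probability. With probability tending to one, the objective function at $\bt_0$ is therefore smaller than its infimum over $\bT\setminus\mathcal B$, so minimizers exist and all lie in $\mathcal B$. If $\mathcal B$ is small, then with probability tending to one the Hessian is uniformly close to $2\bm A^\top\bm\Omega\bm A$ on $\mathcal B$, and the minimizer is unique. As $\mathcal B$ can be taken arbitrarily small, $\hat\bt$ is consistent.

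The first-order condition and a Taylor expansion of $\bn$ give
\[
\{\bm A+o_p(1)\}^\top\widehat{\bm\Omega}\big[\hat\bn-\bn(\bt_0)-\{\bm A+o_p(1)\}(\hat\bt-\bt_0)\big]=\bm0 .
\]
By Theorem~\ref{thm:wv}, $\sqrt T(\hat\bt-\bt_0)$ converges to a centred normal law with covariance $\bm M\bm V\bm M^\top$. Since $\bm M\bm A$ is the identity, $\bm M\bm A_l=\bm e_l$, and this covariance equals $\bm\Xi$.

Finally, let $L\geq2$ and $J\le p$, and take $\bt_0$ in one of the two open sets of Lemma~\ref{lem:generic}(ii). With probability tending to one, $\hat\bn$ lies in their common image. The objective function then vanishes at a point of each set, so its minimizer is not unique. \hfill$\square$

\end{document}
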